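\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\itm}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{\textbf{Ascending chains of minimal log discrepancies for a class of non-toric singularities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\footnotesize\textbf{Abstract}\end{center}
{\footnotesize Shokurov conjectured that minimal log discrepancies in a fixed dimension satisfy the ascending chain condition. We prove this, in every dimension, for log terminal singularities whose minimal log discrepancy is computed by a bounded number of divisors, one of which has a toric graded ring. The singularity itself need not carry a torus action, and no bound is imposed on its index, embedding dimension or local volume. As a corollary we obtain the $1$-gap for exceptionally non-canonical singularities of this kind. The general conjecture is not settled here.}

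\section{Introduction}

\noindent\textbf{1.1.} The minimal log discrepancy measures the progress made by a step of the Minimal Model Program. Shokurov \cite{Sh2} showed that two properties of this invariant, lower semicontinuity and the ascending chain condition (ACC), imply termination of flips. Landi \cite{La} has recently proved the first. This paper is about the second.

We begin with the definitions and the known cases.

\itm{1.2.} All varieties are complex. Let $X$ be a normal $\mathbb Q$-Gorenstein variety of dimension $n$. The log discrepancy of a prime divisor $E$ on a resolution $Y\to X$ is $A(E)=1+\ord_E K_{Y/X}$, and we put $A(c\ord_E)=cA(E)$ for $c>0$. We assume that $X$ is log terminal, so that these numbers are positive. For a closed point $x$, the \textsl{minimal log discrepancy} $\mld_x(X)$ is the minimum of $A(E)$ over the divisors with centre $x$. A divisor attaining the minimum is said to \textsl{compute} it. By \cite[Corollary 1.4]{La} we have $\mld_x(X)\le n$.

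\itm{Conjecture} \cite{Sh1}\textbf{.} \textsl{For fixed $n$ there is no infinite strictly increasing sequence of numbers $\mld_x(X)$.}

\medskip
(Shokurov also allows a boundary; we do not.) A special case is the \textsl{$1$-gap conjecture}, which says that these numbers do not accumulate to $1$ from below. It is of particular interest for \textsl{exceptionally non-canonical} singularities, where one exceptional divisor has $A(E)<1$ and all others have log discrepancy greater than $1$. Han and Liu \cite{HL} reduced termination of flips to the terminal case and the ACC for exceptionally non-canonical pairs.

\itm{1.3.} The conjecture is known for surfaces \cite{Al}. In dimension three, Jiang \cite{Ji} proved the $1$-gap, and further cases are in \cite{HL}, \cite{HLL} and \cite{CL}. In arbitrary dimension it is known for toric singularities, by Borisov \cite{Bo} and Ambro \cite{Am}, for quotient singularities \cite{NS}, and for exceptional singularities \cite{HLS}; see also \cite{Mo} for regularity one. The toric results are the closest to ours. They rest on a theorem of Lawrence \cite{Lw} on closed subgroups of a real torus, and they use that \textsl{every} lattice point of the cone is a valuation with the expected log discrepancy.

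\itm{1.4.} We ask only that the singularity be toric to leading order along one divisor. Shrink $X$ so that it is affine and $rK_X\sim0$, where $r$ is the index at $x$. Let $X'=\Spec R\to X$ be the index one cover, with cyclic group $G$ of order $r$.

\itm{Definition.} A divisor $E$ with centre $x$ is \textsl{of toric type} if $\ord_E$ has a unique extension $e$ to $X'$ and
\[\gr_eR\cong\C[\Gamma],\qquad \Gamma=\cK\cap M.\]
Here $M$ is a lattice of rank $n$, $\cK\subset M_\R$ is an $n$-dimensional rational polyhedral cone, and the monomials $\chi^m$ are required to be homogeneous and $G$-semi-invariant. We regard $e$ also as the linear form on $M$ giving the degree.

\medskip
Thus $X'$ is an arbitrary deformation of $\Spec\C[\Gamma]$ by terms of higher weight. Such terms destroy lattice points, so the toric theorem does not apply to $X$.

\itm{Example.} Let $X=\{xy=z^k+w^l\}\subset\mathbb A^4$ with $l>k\ge2$. The weights $(1,k-1,1,1)$ define a divisor of toric type which computes $\mld_0(X)=2$. Its graded ring is that of $\{xy=z^k\}$. On this toric variety the weights $(1,k-1,1,0)$ give a crepant divisor, but $X$ is terminal and has none.

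\itm{1.5.} Our result is the following (see Theorem 3.1).

\itm{Theorem.} \textsl{Fix $n$ and $q$. Consider the $n$-dimensional log terminal singularities whose minimal log discrepancy is computed by a divisor of toric type, and by at most $q$ divisors altogether. Their minimal log discrepancies satisfy the ACC.}

\medskip
There is no restriction on the size of the minimal log discrepancy. The $1$-gap for exceptionally non-canonical singularities with a divisor of toric type follows (Corollary 3.2). We have not been able to remove the toric hypothesis, and Remark 3.3 says where it is used.

The proof has three ingredients. Proposition 2.4 lifts a lattice point to a valuation of $X$ whenever suitable coordinates have a Jacobian of small order. Proposition 2.6 produces such coordinates from a vanishing theorem. A compactness argument and Dirichlet's theorem then supply the lattice points. The idea of separating scales before approximating by lattice points comes from Birkar's work on boundedness \cite{Bi1}, \cite{Bi2}.

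\section{Preliminaries}

\noindent\textbf{2.1.} In this section $E$ is a fixed divisor of toric type. Put $N'=\Hom(M,\Z)$ and $N=\Hom(M^G,\Z)$, where $M^G\subset M$ corresponds to the invariant monomials. Then $rN\subset N'\subset N$ and $e\in N$. By a \textsl{function} we mean a nonzero $G$-semi-invariant element of $R$. For a valuation $v$ of $\C(X)$ and a function $\varphi$ we put $v(\varphi)=v(\varphi^r)/r$.

Let $\Omega$ be a semi-invariant generator of $\omega_{X'}$. Since $R$ is normal,
\[J(\varphi_1,\dots,\varphi_n):=d\varphi_1\wedge\dots\wedge d\varphi_n/\Omega\]
lies in $R$ for all $\varphi_i\in R$. Suppose that the $\varphi_i$ are algebraically independent functions, and that a valuation $v$ with centre $x$ is monomial in $\varphi_1^r,\dots,\varphi_n^r$ with rational weights. Then $v$ is a multiple of some $\ord_F$, and the wedge product of the forms $\dlog\varphi_i^r$ has a simple pole along $F$. Hence
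\[A(v)=\sum_iv(\varphi_i)-v(J(\varphi_1,\dots,\varphi_n)).\tag{1}\]

\itm{2.2.} Choose functions $\theta_1,\dots,\theta_n$ with initial forms $\chi^{\gamma_1},\dots,\chi^{\gamma_n}$, where the $\gamma_i$ are linearly independent. Put $J=J(\theta_1,\dots,\theta_n)$. Let $\widehat S$ be the ring of series $\sum_{m\in M}c_m\chi^m$ having finitely many terms below each $e$-degree. Write $\dlog\chi$ for the standard invariant $n$-form on the torus.

\itm{Lemma.}
\begin{description}
\item[(a)] \textsl{There is $m_0\in\Gamma$ with $A(E)=e(m_0)$ such that $\ini(J)$ is a nonzero multiple of $\chi^\gamma$, where $\gamma=\sum\gamma_i-m_0$.}
\item[(b)] \textsl{There is an equivariant embedding $R\subset\widehat S$ which preserves initial forms and sends $\theta_i$ to $\chi^{\gamma_i}$.}
\item[(c)] \textsl{If $m$ is an exponent in the series of a function $\varphi$, then $j=e(m)-e(\varphi)$ is a nonnegative integer and $m+2j\gamma\in\Gamma$.}
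\end{description}

\noindent\textbf{Proof:} (a) Let $\fa_\alpha=\{e\ge\alpha\}\subset R$. Take lifts of homogeneous generators of $\gr_eR$, together with generators of the ideal of the point over $x$. Let $\mathfrak b_\alpha$ be generated by the monomials in these elements of weight at least $\alpha$. Then $\fa_\alpha=\mathfrak b_\alpha+\fa_{\alpha'}$ for all $\alpha'\ge\alpha$, and $\fa_{\alpha'}\subset\mathfrak b_\alpha$ for large $\alpha'$ by Izumi's theorem \cite{Re}. So the normal ring $\bigoplus_{k\in\Z}\fa_{k/r}t^{-k}$ is finitely generated.

The divisor of $\Omega\wedge dt$ on its spectrum is a multiple of the prime divisor $\{t=0\}=\Spec\C[\Gamma]$. By adjunction the canonical module of $\C[\Gamma]$ is therefore generated by $d\chi^{\gamma_1}\wedge\dots\wedge d\chi^{\gamma_n}/\ini(J)$. This module is spanned by the forms $\chi^m\dlog\chi$ with $m$ in the interior of $\cK$, and the units of $\C[\Gamma]$ are constants. So the generator is a multiple of $\chi^{m_0}\dlog\chi$ for some $m_0\in\Gamma$. Formula (1) gives $A(E)=e(m_0)$.

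(b) Invert the functions whose initial form is a monomial, and complete with respect to $e$. The resulting ring has graded ring $\C[M]$. Choose in it semi-invariant units $y_1,\dots,y_n$ lifting a basis of monomials. Then $\theta_i=y^{\gamma_i}(1+\epsilon_i)$, with $\epsilon_i$ invariant and $e(\epsilon_i)>0$. After multiplying the $y_l$ by rational powers of the $1+\epsilon_i$ we have $\theta_i=y^{\gamma_i}$. The map $\chi^m\mapsto y^m$ from $\widehat S$ to this ring is an isomorphism, since it is one on graded rings.

(c) The exponents of $\varphi$ are congruent modulo $M^G$, so $j\in\Z_{\ge0}$. Let $\partial$ be the derivation $\chi^m\mapsto e(m)\chi^m$. For $\psi\in R$ we have
\[J\partial\psi=\sum_ie(\gamma_i)\,\theta_i\,J(\theta_1,\dots,\psi,\dots,\theta_n)\in R,\]
with $\psi$ in position $i$. The identity
\[J^{2k+2}\partial(\psi/J^{2k})=J\cdot J\partial\psi-2k\psi\cdot J\partial J\tag{2}\]
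shows by induction that $J^{2j}\prod_{k<j}(\partial-e(\varphi)-k)\varphi\in R$. The initial form of this element is a nonzero multiple of $\chi^{2j\gamma}\varphi_j$, where $\varphi_j$ is the part of $\varphi$ of degree $e(\varphi)+j$. This initial form lies in $\C[\Gamma]$. \hfill$\blacksquare$

\itm{2.3.} We fix the embedding of Lemma 2.2. Let $\Sigma\subset N$ be a finite nonempty set, and write $m^\Sigma=(p(m))_{p\in\Sigma}$. A function is \textsl{pointed at $\mu$} (for $\Sigma$) if $\mu$ is one of its exponents and every other exponent $m$ satisfies $m^\Sigma\ge\mu^\Sigma$ componentwise and $m^\Sigma\ne\mu^\Sigma$. We call $\Sigma$ \textsl{admissible} if
\begin{description}
\item[(i)] there is $c>0$ with $p(m)\ge c\,e(m)$ for all $p\in\Sigma$ and all exponents $m$ of all functions;
\item[(ii)] $J$ is pointed at $\gamma$.
\end{description}

Let $\Sigma$ be admissible and take variables $u=(u_p)_{p\in\Sigma}$. The substitution $\chi^m\mapsto\chi^mu^{m^\Sigma}$ turns elements of $R[u^{\pm1/r}]$ into series in $u$ with coefficients in $\C[M]$, and it is injective. Let $\cR$ be the subring of elements whose series lies in $\C[M][[u]]$, and let $\rho:\cR\to\C[M]$ be the constant term. We have $R^G[u]\subset\cR$. The ring $\cR$ is spanned by its \textsl{homogeneous} elements $\varphi u^{-\alpha}$, with $\varphi$ a function. All exponents $m$ of $\rho(\varphi u^{-\alpha})$ satisfy $m^\Sigma=\alpha$. We do not need $\cR$ to be finitely generated.

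Write $\Omega=\omega\dlog\chi$. Then $\omega$ is a constant times $\chi^{\gamma+m_0}/J$. By (ii), the series of
\[\widetilde\omega:=\omega u^{-m_0^\Sigma}\]
is a unit of $\C[M][[u]]$, whose constant term is a multiple of $\chi^{m_0}$.

\itm{2.4.} The next statement is a variant of Tougeron's implicit function theorem \cite{To}.

\itm{Proposition.} \textsl{Let $\Sigma$ be admissible. Let $w$ be a real linear combination of $\Sigma$ which is nonnegative on all exponents of elements of $\rho(\cR)$. Let $x_i=\varphi_iu^{-\alpha_i}$, $1\le i\le n$, be homogeneous elements of $\cR$ with $\rho(x_1),\dots,\rho(x_n)$ algebraically independent, and let $\mu_i$ be an exponent of $\rho(x_i)$. Put $\varepsilon=w(\sum\mu_i-m_0)$. Suppose that}
\[v=w+\sum_{p\in\Sigma}t_p\,p\in N,\qquad t_p>3\varepsilon\ \text{ for all }p.\]
\textsl{Then $X$ has a valuation $\tilde v$, a positive integral multiple of a divisorial valuation with centre $x$, such that $A(\tilde v)=v(m_0)$ and $\tilde v(\varphi_i)=v(\mu_i)$.}

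\medskip
\noindent\textbf{Proof:} Put $J'=J(\varphi_1,\dots,\varphi_n)$, $\alpha_0=\sum\alpha_i-m_0^\Sigma$ and $\widetilde J=J'u^{-\alpha_0}$. By the chain rule, $\widetilde J\widetilde\omega$ is the Jacobian of the series $x_i$ with respect to $\log\chi$. So $\widetilde J\in\cR$ and $\rho(\widetilde J)\ne0$. Since $w$ is a combination of $\Sigma$, it takes the value $\varepsilon$ on all exponents of $\rho(\widetilde J)$. In particular $\varepsilon\ge0$.

Let $\kappa$ be the fraction field of $\C[M]$. The $\rho(x_i)$ form a transcendence basis of $\kappa$. So $\kappa[[u]]$ has commuting derivations $D_p$ with $D_px_i=0$ and $D_pu_{p'}=\delta_{pp'}$. For homogeneous $F=\varphi u^{-\alpha}$ we have
\[u_pD_pF=(\partial_p\varphi-\alpha_p\varphi)u^{-\alpha},\]
where $\partial_p$ is the derivation of $\C(X')$ with $\partial_p\varphi_i=\alpha_{i,p}\varphi_i$. As in 2.2, $J'\partial_p$ preserves $R$. Hence $\widetilde JD_pF$ lies in $R[u^{\pm1/r}]$. Its series lies in $\kappa[[u]]$, so $\widetilde JD_pF\in\cR$. The analogue of (2) gives
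\[F_\beta:=\widetilde J^{\,2|\beta|}D^\beta F\in\cR\quad\text{for all }\beta\in\Z_{\ge0}^\Sigma,\]
and $F_\beta$ is homogeneous or zero.

Consider the Taylor homomorphism
\[\tau:\cR\to\kappa[[u]],\qquad \tau(F)=\sum_\beta f_\beta u^\beta,\qquad f_\beta=\frac{\rho(D^\beta F)}{\beta!}=\frac{\rho(F_\beta)}{\beta!\,\rho(\widetilde J)^{2|\beta|}}.\]
It satisfies $\tau(x_i)=\rho(x_i)$ and $\tau(u_p)=u_p$. It is injective because $\cR$ is a domain algebraic over $\C[x_1,\dots,x_n,u]$. View $w$ as a monomial valuation of $\kappa$. Then $w(f_\beta)\ge-2|\beta|\varepsilon$, so
\[\tilde v(F)=\min_\beta\big(w(f_\beta)+\langle t,\beta\rangle\big)\]
is attained, at finitely many $\beta$, and defines a valuation. Every term with $\beta\ne0$ has value greater than $\varepsilon$. We restrict $\tilde v$ to $R^G=\mathcal O(X)$.

If $\varphi\in R^G$ vanishes at $x$, then $\rho(\varphi)=0$ and so $\tilde v(\varphi)>0$. Thus the centre is $x$.

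For $F=\varphi\in R^G$ and $f_\beta\ne0$, take exponents $m$ of $\rho(F_\beta)$ and $m'$ of $\rho(\widetilde J)$. Then $\mu=m-2|\beta|m'$ lies in $M^G$ and $\mu^\Sigma=\beta$. Hence $w(f_\beta)+\langle t,\beta\rangle=v(\mu)\in\Z$, and $\tilde v$ is integer valued.

Finally, $\tau(\varphi_i^r)=\rho(x_i)^ru^{r\alpha_i}$. The $\rho(x_i)$ are algebraically independent and $w$-homogeneous. So $\tilde v$ is monomial in the $\varphi_i^r$, with $\tilde v(\varphi_i)=v(\mu_i)$. Moreover $\tilde v(\widetilde J)=\varepsilon$, so
\[\tilde v(J')=\varepsilon+\langle t,\alpha_0\rangle=v\Big(\sum\mu_i-m_0\Big).\]
Now (1) gives $A(\tilde v)=v(m_0)$. \hfill$\blacksquare$

\itm{2.5.} We need an algebraic form of the Ohsawa--Takegoshi extension theorem \cite{OT}; compare also \cite{LS}. We include the short proof.

\itm{Lemma.} \textsl{Let $\mathcal X$ be a normal affine variety and $u_1,\dots,u_c$ regular functions on it. Let $Z$ be a component of their zero set, at whose generic point $\mathcal X$ is smooth and the $u_l$ are regular parameters. Let $\beta$ be a top form which is regular on a resolution of $Z$. Then there is a top form $\Theta$, regular on the smooth locus of $\mathcal X$, with $\Theta|_Z=\beta\wedge du_1\wedge\dots\wedge du_c$ at the generic point of $Z$.}

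\medskip
\noindent\textbf{Proof:} Take a projective log resolution $Y\to\mathcal X$ of the ideal $(u)$ which is the blow-up of $Z$ over the generic point of $Z$. Write $(u)\mathcal O_Y=\mathcal O_Y(H)$ with $H=-E_0-E_1$. Here $E_0$ is the prime divisor over $Z$ and $E_1\ge0$.

The divisor $H$ is the pull-back of $\mathcal O(1)$ under $Y\to\mathbb P^{c-1}$, and $E_0\to Z\times\mathbb P^{c-1}$ is proper and birational. So $\beta$ defines a section of $K_{E_0}+cH|_{E_0}$. The relative Kawamata--Viehweg theorem \cite[Theorem 1-2-3]{KMM} gives $H^1(Y,K_Y+cH)=0$. Hence the section lifts to
\[K_Y+E_0+cH=K_Y-(c-1)E_0-cE_1\le K_Y.\]
This lift is the required form. \hfill$\blacksquare$

\itm{2.6. Proposition.} \textsl{Let $\Sigma\subset N'$ be admissible. Let $\psi_1,\dots,\psi_s$ be functions pointed at $m_1,\dots,m_s$, and assume that the $m_j$ generate the group $M$. If $m\in M$ is in the interior of the cone spanned by the $m_j$, then some function is pointed at $m-m_0$.}

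\medskip
\noindent\textbf{Proof:} Let $\mathcal X$ be the normalization of
\[\Spec R[u,\psi_1u^{-m_1^\Sigma},\dots,\psi_su^{-m_s^\Sigma}].\]
Since $R[u^{\pm1}]$ and $\C[M][[u]]$ are normal, $\mathcal O(\mathcal X)\subset\cR$. Let $Z\subset\mathcal X$ be defined by the kernel of $\rho$. We have $\rho(R)=\C$, so $\mathcal O(Z)\subset\C[M]$ is finite over $\C[\chi^{m_1},\dots,\chi^{m_s}]$. Thus the normalization of $Z$ is the toric variety of the cone of the $m_j$. In particular $Z$ has codimension $|\Sigma|$, and $\beta=\chi^m\dlog\chi$ is regular on a resolution of $Z$.

The completed local ring of $\mathcal X$ along $Z$ is a domain of dimension $|\Sigma|$, and it maps onto $\kappa[[u]]$. So the two rings are isomorphic, and Lemma 2.5 applies. Write the resulting form as
\[\Theta=F\,u^{-m_0^\Sigma}\,\Omega\wedge du.\]
The open set $\{\prod u_p\ne0\}$ is the product of $X'$ and a torus, so $F\in R[u^{\pm1}]$. Along $Z$ we have $\Theta=F\widetilde\omega\dlog\chi\wedge du$. Therefore $F\in\cR$, and $\rho(F)$ is a nonzero multiple of $\chi^{m-m_0}$. The homogeneous component of $F$ containing this term is $\varphi u^{-(m-m_0)^\Sigma}$, where $\varphi$ is pointed at $m-m_0$. \hfill$\blacksquare$

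\section{Main results and corollaries}

\noindent\textbf{3.1. Theorem.} \textsl{Fix $n$ and $q$. Consider the $n$-dimensional log terminal singularities $x\in X$ such that $\mld_x(X)$ is computed by a divisor of toric type, and such that one of the following holds:}
\begin{description}
\item[(i)] \textsl{at most $q$ divisors compute $\mld_x(X)$;}
\item[(ii)] \textsl{$\Gamma$ contains $n$ linearly independent elements of degree at most $q$.}
\end{description}
\textsl{The numbers $\mld_x(X)$ satisfy the ACC.}

\medskip
\noindent\textbf{Proof:} Suppose that such numbers $a_i$ increase strictly. They have a limit $a\le n$ by 1.2. We usually omit the index $i$ and pass to subsequences freely. The letter $C$ denotes positive constants independent of $i$, and $|\cdot|$ is the maximum norm on $\R^d$.

\medskip
\noindent\textsl{Step 1: scales.} Let $\Delta=\{m\in\cK: e(m)\le1\}$, and let $\|\cdot\|$ be the norm with unit ball $\Delta-\Delta$. Then $|e(m)|\le\|m\|$, with equality on $\cK$. By Minkowski's second theorem and Mahler's basis theorem \cite{Ca}, $M$ has a basis $b_1,\dots,b_n$ with
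\[|s_j|\,\|b_j\|\le C\Big\|\sum_l s_lb_l\Big\|\quad\text{for all }s\in\R^n\text{ and all }j.\tag{3}\]
Put $\lambda=\max\|b_j\|$. Under (ii), formula (3) shows that $\lambda$ is bounded.

We may assume that $\|b_j\|/\lambda$ is bounded below for $j\le d$ and tends to $0$ for $j>d$. Here $d\ge1$. Let $\nu_1,\dots,\nu_d\in N'$ be the first $d$ coordinate functions, and put $\bar m=(\nu_l(m))_l$. Then
\[|\bar m|\le C\|m\|/\lambda.\tag{4}\]
We identify $z\in\R^d$ with the linear form $\sum z_l\nu_l$.

If $g$ is the centroid of $\Delta$, then $\Delta-\Delta\subset(n+1)(\Delta-g)$. So $\cK$ contains the unit ball around $(n+1)g$. Scaling and rounding, we find $\gamma_0\in\Gamma$ with $e(\gamma_0)\le C\lambda$ such that $\cK$ contains the ball of radius $\lambda$ around $\gamma_0$.

Choose the $\gamma_1,\dots,\gamma_n$ of 2.2 among $\gamma_0$ and the $\gamma_0+b_j$. Then $e(\gamma)+a_i\le C\lambda$. In particular $\lambda$ is bounded below. By Lemma 2.2 (c), an exponent $m$ of a function $\varphi$ with $e(m)=e(\varphi)+j$ satisfies
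\[\|m\|\le e(\varphi)+j(1+4e(\gamma))\le e(\varphi)+Cj\lambda.\tag{5}\]

\noindent\textsl{Step 2: an admissible set.} Put $k_j=\lfloor\lambda/\|b_j\|\rfloor\ge1$. Let $\mathcal G\subset\Gamma$ consist of $m_0$, $\gamma_0$, the $\gamma_0+b_j$ and the $\gamma_0\pm k_jb_j$. For each $\mu\in\mathcal G$ choose a function $\psi_\mu$ with initial form $\chi^\mu$. These functions and $J$ have order at most $C\lambda$. For a positive integer $B$ put
\[p_l=Be+\nu_l\quad(1\le l\le d),\qquad p_0=Be-\sum_l\nu_l,\qquad \Sigma=\{p_0,\dots,p_d\}.\]

By (4) and (5), $|\bar m|\le Ce(m)$ for all exponents of all functions. Also, let $\varphi$ be $J$ or one of the $\psi_\mu$, with initial exponent $\mu$. Every other exponent $m$ of $\varphi$ satisfies $|\bar m-\bar\mu|\le Ce(m-\mu)$. So we can fix $B$, \textsl{independently of $i$}, such that $\Sigma$ is admissible and each $\psi_\mu$ is pointed at $\mu$.

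Since $\sum p_l=(d+1)Be$, we have $\rho(\varphi u^{-\alpha})=\ini(\varphi)$ for every homogeneous element of $\cR$ with nonzero constant term. In particular $\rho(\cR)\subset\C[\Gamma]$. The exponents of one such constant term all have the same image $(\bar m,e(m))$.

\medskip
\noindent\textsl{Step 3: a limit direction.} Consider the convex cone in $\R^d\times\R$ generated by the points $(\bar m,e(m)/\lambda)$, where $m$ runs over the exponents of elements of $\rho(\cR)$. Let $h_i(y)$ be the infimum of the last coordinate on the fibre over $y\in\R^d$. The function $h_i$ is convex and positively homogeneous, and $h_i(y)\ge|y|/C$ by (4).

The vector $y_0=\bar\gamma_0$ is bounded, so we may assume it constant. Because of $\mathcal G$, we have $h_i\le C$ on the cross-polytope with vertices $y_0\pm\bar b_l$, $l\le d$. Let $O$ be the open cone over the interior of this polytope. We may assume that $h_i\to h$ locally uniformly on $O$.

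Fix a nonzero $y_*\in O$ at which $h$ is differentiable, with gradient $\xi$. Then $\xi\cdot y_*=h(y_*)>0$, so $\xi\ne0$. Subgradients $\xi_i$ of $h_i$ at $y_*$ converge to $\xi$ \cite[Theorem 24.5]{Ro}. By homogeneity $h_i(y)\ge\xi_i\cdot y$ for all $y$. Therefore
\[w_0:=e/\lambda-\xi_i\]
is nonnegative on all exponents of $\rho(\cR)$, and in particular on $m_0$. It lies in the span of $\Sigma$.

\medskip
\noindent\textsl{Step 4: coordinates of small order.} We claim the following.

\smallskip
$(*)$ \textsl{For every $\eta>0$ and all large $i$ there are homogeneous $x_1,\dots,x_n\in\cR$ with algebraically independent constant terms, and exponents $\mu_j$ of $\rho(x_j)$, such that $w_0(\mu_j)<2\eta$. Moreover $0\le w_0(m_0)<2\eta$.}

\smallskip
Differentiability gives $h(sy_*+z)-\xi\cdot(sy_*+z)\to0$ as $s\to\infty$, uniformly for bounded $z$. So there is $y^0\in\Z^d$ such that $y^0$ and the points $y^l=y^0+\bar b_l$ $(1\le l\le d)$ lie in $O$ and satisfy $h(y^l)-\xi\cdot y^l<\eta$. Fix $\epsilon>0$ so small that $y^l-\epsilon y_0\in O$ and, for all large $i$,
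\[h_i(y^l-\epsilon y_0)+\epsilon\,e(\gamma_0)/\lambda-\xi_i\cdot y^l<\eta\qquad(0\le l\le d).\tag{6}\]

Take such an $i$. Choose finitely many homogeneous elements $\psi_su^{-\alpha_s}\in\cR$ with nonzero constant term, including those given by $\mathcal G$. Take enough of them that (6) still holds when $h_i$ is computed from these elements alone. Choose $\zeta\in N'$ which has a unique minimum on the exponents of each $\ini(\psi_s)$, attained at $m_s$ say. Let $\cK'$ be the cone spanned by the $m_s$.

By (6) there are real points $m'_l\in\cK'+\epsilon\gamma_0$ with $\bar m'_l=y^l$ and $w_0(m'_l)<\eta$. The cone $\cK'$ contains the cross-polytope with vertices $m'_l\pm\epsilon k_jb_j$. For $j>d$ we have $k_j\to\infty$ and $w_0(b_j)\to0$. So for large $i$ we can round the last $n-d$ coordinates of $m'_l$ to obtain points $m^l\in M$ such that
\[m^0,\dots,m^d,\quad m^0+b_{d+1},\dots,m^0+b_n\tag{7}\]
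lie in the interior of $\cK'$ and satisfy $w_0<2\eta$. These $n+1$ points span $M_\R$ affinely.

Put $\Sigma^+=r\Sigma\cup\{Qe+\zeta\}\subset N'$, where $Q$ is a large multiple of $r$ that may depend on $i$. By (5), $\Sigma^+$ is admissible and $\psi_s$ is pointed at $m_s$ for $\Sigma^+$. The $m_s$ generate $M$, since they include $\mathcal G$.

For each point $m$ in (7), Proposition 2.6 gives a function $\varphi$ pointed at $m-m_0$ for $\Sigma^+$. Then $\varphi u^{-(m-m_0)^\Sigma}\in\cR$, and $m-m_0$ is the unique $\zeta$-minimal exponent of its constant term. Hence $w_0(m-m_0)\ge0$. Together with $w_0(m_0)\ge0$ and $w_0(m)<2\eta$, this shows that $w_0(m-m_0)$ and $w_0(m_0)$ are both less than $2\eta$.

Among the vectors $m-m_0$ we can choose $n$ linearly independent ones. The corresponding constant terms are algebraically independent, because their $\zeta$-initial monomials are. This proves $(*)$.

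\medskip
\noindent\textsl{Step 5: new valuations.} Put $\delta=1/(8B(d+1))$. Consider a triple $(T,k,z)\in\R_{>0}\times\Z_{\ge0}\times\Z^d$, independent of $i$, with
\[|T\xi-z|<\delta\qquad\text{and}\qquad|T/\lambda-k|\le\tfrac12\ \text{ for large }i.\tag{8}\]
The vector $v=(k+1)e-z$ lies in $N$, and
\[v-Tw_0=(k+1-T/\lambda)e+(T\xi_i-z)=\sum_{l=0}^dt_lp_l.\]
Here the $t_l$ are determined by $\sum t_l=(k+1-T/\lambda)/B$ and $t_l-t_0=(T\xi_i-z)_l$. For large $i$ this gives $t_0\ge3\delta$ and $t_l\ge2\delta$.

Apply $(*)$ with $3nT\eta<\delta$. The number $\varepsilon=Tw_0(\sum\mu_j-m_0)$ is less than $2nT\eta$, so $3\varepsilon<2\delta$. Proposition 2.4, with $w=Tw_0$, gives a valuation $\tilde v$ with centre $x$ and
\[A(\tilde v)=(k+1)a_i-z\cdot\bar m_0.\tag{9}\]
It is a positive integral multiple of a divisorial valuation, so $A(\tilde v)\ge a_i$.

Finitely many triples can be treated with the same $x_j$. Distinct vectors $v$ then give distinct valuations, since $\tilde v(\varphi_j)=v(\mu_j)$ and the $\mu_j$ are linearly independent.

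\medskip
\noindent\textsl{Step 6: conclusion.} Suppose first that $\lambda\to\infty$, so that (i) holds. As $\xi\ne0$, Dirichlet's theorem gives $q+1$ triples $(T,0,z)$ satisfying (8), with distinct $z$. By (4) we have $|\bar m_0|\le Cn/\lambda$, so the integer vector $\bar m_0$ vanishes for large $i$. By (9) we get $q+1$ distinct valuations of log discrepancy $a_i$. Each must then be the order along a divisor computing $\mld_x(X)$, contradicting (i).

Otherwise we may assume that $\lambda\to\lambda_\infty\in(0,\infty)$ and that $\bar m_0$ is constant. By $(*)$ we have $w_0(m_0)\to0$, that is,
\[a=\lambda_\infty\,\xi\cdot\bar m_0.\]
The closure of $\{k\lambda_\infty\xi:k\ge1\}$ in $\R^d/\Z^d$ is a subgroup. So there are $k\ge1$ and $z\in\Z^d$ such that $\sigma=k\lambda_\infty\xi-z$ has $|\sigma|<\delta$. We may also arrange that $\sigma\cdot\bar m_0\le0$: if this fails, choose $k$ and $z$ again so as to approximate $-\sigma$.

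The triple $(k\lambda_\infty,k,z)$ satisfies (8). Since $a_i<a$, formula (9) gives
\[A(\tilde v)-a_i=ka_i-z\cdot\bar m_0<ka-z\cdot\bar m_0=\sigma\cdot\bar m_0\le0.\]
This contradicts $A(\tilde v)\ge a_i$. \hfill$\blacksquare$

\itm{3.2. Corollary.} \textsl{For every $n$ there is $\delta(n)>0$ with the following property. Let $x\in X$ be an $n$-dimensional exceptionally non-canonical log terminal singularity, whose divisor $E$ with $A(E)<1$ has centre $x$ and is of toric type. Then $A(E)\le1-\delta(n)$.}

\medskip
\noindent\textbf{Proof:} The divisor $E$ is the only one computing $\mld_x(X)$. By Theorem 3.1 with $q=1$, the numbers $A(E)$ cannot accumulate to $1$ from below. \hfill$\blacksquare$

\itm{3.3. Remark.}
\begin{description}
\item[(i)] Condition (ii) of Theorem 3.1 concerns only $n$ elements of $\Gamma$. It does not bound the number of generators of $\Gamma$, or their degrees.
\item[(ii)] Condition (i) is used only in the case $\lambda\to\infty$. There the proof gives arbitrarily many divisors with the same log discrepancy as $E$, and it does not give a smaller value.
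\item[(iii)] The essential use of the toric hypothesis is in Step 2. It allows $e$ to be moved by a definite amount in both directions along every $\nu_l$, while $\Omega$ remains monomial to leading order. This absorbs the error in Dirichlet's theorem, whatever its sign. For a general divisor we have no such neighbourhood, and this is where our argument stops short of Shokurov's conjecture.
\end{description}

\end{document}
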